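# Ring strings in black hole backgrounds: absorption threshold, effective horizon and stable bound solutions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study coaxial ring strings in the Schwarzschild, Kerr–Newman and stringy black hole spacetimes. Each background is shown to have a sharp threshold energy $e_*$. Below it, every ring coming from infinity is absorbed. From $e_*$ on there is a periodic ring whose trace is the exact effective horizon. This surface shrinks monotonically to the photon sphere as the energy grows.

For all energies in an interval just above $e_*$ there is a second periodic ring, which is nonlinearly stable among ring solutions. Hence an open set of rings is neither absorbed nor scattered, although the string carries no current and no angular momentum. For Schwarzschild we obtain $3.9M<e_*<4.3M$. The stable rings thus occur where numerical work had reported capture as the only outcome. All results are derived analytically.

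## 1. Introduction

A string moving in a gravitational field can exchange translational and oscillation energy, and this produces effects with no point particle analogue [1]. The simplest setting for them near a black hole is a circular string coaxial with the hole.

This problem was posed by de Vega and Egusquiza [2]. In the Schwarzschild spacetime they found absorbed and scattered rings, and showed that a ring entering $r<3R_s/2$, with $R_s=2M$, must fall in. They introduced an *effective horizon*, inside which absorption is certain, and estimated numerically that it lies near $3\sqrt3R_s/2$. They also argued that an interval of oscillation phases is absorbed for any amplitude and momentum.

Frolov and Larsen [3] then showed numerically that the scattering is chaotic. They found a fractal set of unstable periodic orbits and stated that the system has no stable ones. On their slice of initial data, capture was the only outcome for energies $e\lesssim4.37M$. Trapped loops are known when the string carries a current, which supplies a centrifugal barrier [4–6]. Long-lived oscillating rings have also been seen numerically around anti-de Sitter black holes [7]. A Nambu–Goto ring in an asymptotically flat spacetime has neither that barrier nor a confining boundary.

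We consider here the metrics

$$
ds^2=-\frac{\Delta}{\Sigma}\,(dt-a\sin^2\!\theta\,d\phi)^2+\Sigma\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)+\frac{\sin^2\!\theta}{\Sigma}\,(C\,d\phi-a\,dt)^2 ,
\tag{1.1}
$$

$$
\Delta=(r-M)^2-k^2,\qquad C=r^2+a^2-d^2,\qquad \Sigma=C-a^2\sin^2\!\theta ,
$$

with $k\ge0$ and $|d|<M$. The horizon is at $r_+=M+k$. For $d=0$ these are the Kerr–Newman black holes. For $a=0$ they include the stringy black holes of [8] treated in [2]. For $k^2=(M-d)^2-a^2$ they give the Kerr–Sen solution [9].

A ring has energy $e/\alpha'$. We call it *absorbed* if it reaches $r_+$ in the future, and *eternal* if it reaches $r_+$ in neither time direction. Scattered rings and permanently bound rings are both eternal. For every metric (1.1) our results are the following.

**(A) Threshold.** There is $e_*>0$ such that eternal rings of energy $e$ exist if and only if $e\ge e_*$. For $e<e_*$ every ring coming from infinity is absorbed, whatever its phase.

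**(B) Effective horizon.** For each $e\ge e_*$ there is a periodic ring sweeping out a closed surface $\Gamma_e$ around the hole. Every ring of energy $e$ which crosses $\Gamma_e$ inwards is absorbed. The surface cannot be enlarged, since an eternal ring runs on it. It shrinks strictly as $e$ increases and tends to the photon sphere. For large $e$ it is approached arbitrarily closely by rings which come from infinity and escape again.

**(C) Stable bound rings.** There is $\delta>0$ such that for every $e\in(e_*,e_*+\delta)$ there is an elliptic, orbitally stable periodic ring. All rings with nearby initial data, including those with slightly different energy, stay near it for all time.

**(D) Schwarzschild.** In this case

$$
3.9\,M<e_*<4.3\,M ,
\tag{1.2}
$$

and $\Gamma_e$ lies in $3M<r<3.66M$ for all $e\geq4.3M$. At high energy it is given by

$$
r=3M+\frac{6M^3}{5e^2}\,(2+\sin^2\!\theta)+O(M^5/e^4).
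\tag{1.3}
$$

We also prove the statement of [2] on absorbed phases, for all the metrics (1.1).

Results (C) and (D) correct the two conclusions of [3] quoted above on stable orbits and low energies. Result (B) shows that $3R_s/2$ is the best energy-independent radius for the effective horizon. The value $3\sqrt3R_s/2$ is the critical impact parameter of light, and is not the radius of this surface.

The use of a periodic orbit as a surface of no return comes from the transition state theory of Pechukas and Pollak [10]. Our comparison arguments are a form of the method of lower and upper solutions [11]. The birth of an elliptic orbit at a fold is classical for generic families [12]. Here the fold is shown to occur, and stability is proved without any genericity assumption.

As in [2,3], the string is a test string and passes through zero size when it meets the axis. Stability always refers to perturbations within the ring ansatz. We do not estimate $\delta$.

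## 2. Ring strings propagating in black hole spacetimes

### Axisymmetric ansatz

In the conformal gauge we take [2,5]

$$
t=t(\tau),\qquad r=r(\tau),\qquad\theta=\theta(\tau),\qquad\phi=n\sigma+\chi(\tau),
$$

with $\theta$ defined modulo $2\pi$. Put

$$
S=\sin^2\!\theta,\qquad P=C^2/\Delta,\qquad G=P-a^2S ,
$$

so that $g^{tt}=-G/\Sigma$ and $g_{\phi\phi}=G\Delta S/\Sigma$. The constraint $\partial_\tau X\cdot\partial_\sigma X=0$ fixes $\dot\chi=-g_{t\phi}\dot t/g_{\phi\phi}$, and energy conservation gives $\dot t=eG/\Sigma$. The remaining equations and constraint are those of the Hamiltonian

$$
\frac1{2\Sigma}\Big[\Delta p_r^2+p_\theta^2-G\,(e^2-n^2\Delta S)\Big]=0 .
$$

We set $n=1$. For other windings one replaces $e$ by $e/|n|$.

Introduce the isotropic radius, its logarithm and a new time by

$$
R=\tfrac12\big(r-M+\sqrt\Delta\big),\qquad u=\ln R,\qquad d\tau=\Sigma\,d\lambda .
$$

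Then $du=dr/\sqrt\Delta$. With primes for $d/d\lambda$ and subscripts for partial derivatives,

$$
u''=\tfrac12F_u,\qquad\theta''=\tfrac12F_\theta,\qquad u'^2+\theta'^2=F,
\tag{2.1}
$$

$$
F=GH,\qquad H=e^2-\Delta S .
$$

These equations are invariant under time reversal, $\theta\to-\theta$ and $\theta\to\pi-\theta$.

We need a few inequalities. Write $x=r-M\ge\sqrt\Delta$. Outside the horizon,

$$
C-r\sqrt\Delta\;\ge\;Mr-d^2+a^2\;>\;a^2 .
$$

Hence $C>\Delta+a^2\ge2|a|\sqrt\Delta$. Since $\Delta_u=2x\sqrt\Delta$ and $P_u/P=4r\sqrt\Delta/C-2x/\sqrt\Delta$, it follows that

$$
P>4a^2,\qquad\Delta_u\ge2\Delta,\qquad 2P-P_u\ge\frac{4C}{\Delta}\big(C-r\sqrt\Delta\big)>4a^2 .
\tag{2.2}
$$

In particular $G>0$, so $H\ge0$ along every ring.

### Motion inside the photon sphere

The function $P$ diverges at the horizon and at infinity, and $P_u$ has the sign of

$$
x^3-(M^2+a^2-d^2+2k^2)\,x-2Mk^2 .
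$$

This cubic has exactly one positive root, which is simple. So $P$ has a single critical point $u=u_\gamma$, a nondegenerate minimum. We call it the photon sphere. For $a\ne0$ it carries the spherical light rays with zero axial angular momentum.

Regarding $F$ as a function of $u$ and $S$, we have

$$
F_u=P_uH-G\Delta_uS,
\tag{2.3}
$$

$$
F_{uS}=-P_u\Delta-\Delta_u(P-2a^2S)<0\qquad\text{for }u\ge u_\gamma .
\tag{2.4}
$$

By (2.3), $u''<0$ whenever $u\le u_\gamma$, except at $u=u_\gamma$, $S=0$. If $u'=0$ at that exceptional point, then $\theta'\ne0$ and $u-u_\gamma=O(\lambda^3)$. Eq. (2.3) then gives $u''\sim-\mathrm{const}\cdot\lambda^2<0$. Therefore *a ring with $u\le u_\gamma$ and $u'\le0$ is absorbed*.

It follows that absorption is an open condition on the initial data. It also follows that a ring which is outside the photon sphere, and is not absorbed, remains strictly outside. Such a ring exists for all later $\tau$, because $|\dot r|\le eC/\Sigma$ is bounded there. Eternal rings lie in $u>u_\gamma$, and a ring from infinity is either absorbed or eternal.

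### Motion along the axis

Define a height and an axial momentum by

$$
z=R\cos\theta,\qquad p_z=\frac{u'\cos\theta-\theta'\sin\theta}{R},\qquad z'=R^2p_z .
$$

Eqs. (2.1) give $2Rp_z'=\cos\theta\,(F_u-2F-2SF_S)$, that is,

$$
p_z'=-\frac{\cos\theta}{2R}\Big[H\,(2P-P_u-4a^2S)+GS\,(\Delta_u-2\Delta)\Big].
\tag{2.5}
$$

By (2.2) the bracket is nonnegative, and it is positive when $H>0$. *The ring is always attracted towards the equatorial plane.* Notice also that $r$ is bounded when $z$ is, since $\Delta S\le e^2$.

This settles the question of the absorbed phases. Take a continuous family of initial data, labelled by $\varphi\in[0,\pi]$, with $u>u_\gamma$, $z>0$ and $p_z<0$. Assume that the data at $\varphi=\pi$ are the image of those at $\varphi=0$ under $\theta\to-\theta$. The incoming rings of [2] with given amplitude and momentum, started at any large distance, form such a family.

Suppose no member is absorbed. By (2.5) each one reaches $z=0$ in finite time and transversally, at $\theta=\pi/2$ or at $\theta=-\pi/2$. The sign is locally constant in $\varphi$, yet it is opposite at $\varphi=0$ and $\varphi=\pi$. This is impossible. Some member is therefore absorbed, and so is an interval of phases.

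## 3. Periodic rings and the effective horizon

### Rings launched from the axis

For $u_0>u_\gamma$ consider the solution with

$$
\theta=0,\qquad u=u_0,\qquad u'=0,\qquad\theta'=e\sqrt{P(u_0)}\qquad\text{at }\lambda=0 .
$$

Initially $u''=e^2P_u/2>0$. We follow it until the first time $\lambda_1>0$ at which $u'=0$ or $\theta=\pi/2$, and call this arc a *shot*. Its end point is $(u_1,\theta_1)$.

By (2.5), $p_z$ is negative and nonincreasing for $\lambda>0$ along the shot. Hence $\lambda_1$ is finite. Moreover $\theta'>0$ throughout, since at a first zero of $\theta'$ we would have $p_z=u'\cos\theta/R\ge0$. The shot is thus a graph $u=U(\theta)$, and $p_z<0$ reads

$$
U_\theta\cos\theta<\sin\theta,\qquad0<\theta\le\theta_1 .
\tag{3.1}
$$

If $u'(\lambda_1)=0$, then $u''(\lambda_1)<0$. To see this, suppose $u''(\lambda_1)=0$ and use (2.4). For $\theta_1<\pi/2$ we get $u'''=F_{uS}S'/2<0$. For $\theta_1=\pi/2$ we get $u'''=0$ and $u''''=-F_{uS}\theta'^2>0$. In both cases $u'<0$ just before $\lambda_1$, contrary to the definition of $\lambda_1$.

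There are three kinds of shots:

- *short*, with $\theta_1<\pi/2$;
- *long*, with $\theta_1=\pi/2$ and $u'(\lambda_1)>0$;
- *closed*, with $\theta_1=\pi/2$ and $u'(\lambda_1)=0$.

A closed shot extends by reflection to a periodic ring. This ring opens from a point on the axis, passes over the hole, shrinks to a point on the other side, and returns.

Both stopping conditions are met transversally. So the end point is continuous in $(u_0,e)$, and the short and long shots form open sets.

For short shots we set $U=u_1$ on $[\theta_1,\pi/2]$. For short and closed shots we then extend $U$ to an even, $\pi$-periodic function $U(\theta;u_0)$. It is $C^1$ in $\theta$, continuous in $(\theta,u_0)$, and satisfies $U\ge u_0$. On the added circular part, (2.4) gives

$$
F_u(u_1,S)\le F_u(u_1,\sin^2\!\theta_1)<0 .
\tag{3.2}
$$

The solution with $u_0=u_\gamma$ has $u'<0$ for small $\lambda>0$, as shown in Section 2. By continuous dependence, shots with $u_0$ near $u_\gamma$ are short and $U\to u_\gamma$ as $u_0\to u_\gamma$. This holds uniformly in $\theta$ and locally uniformly in $e$.

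Let $u_c(e)\le\infty$ be the largest value such that all shots with $u_\gamma<u_0<u_c$ are short. If $u_c$ is finite, the shot from $u_c$ is neither short nor long, so it is closed. We denote its trace by $\Gamma_e$.

### Short shots as barriers

Fix a short shot. Suppose a ring of the same energy satisfies $u\ge U(\theta)$ on a time interval, with strict inequality at the end points of the interval, if there are any. We claim that it never touches the curve $u=U(\theta)$.

At a contact we would have $u'=U_\theta\theta'$. There are three possibilities.

1. The contact is interior to the circular part. Then $u'=0$ and $u''<0$ by (3.2), so the ring passes inside the curve.
2. It is at a junction with the circular part. There $F>0$, so $\theta'\ne0$, and again $u'=0$, $u''<0$. The ring passes inside the curve on the circular side.
3. It is on the shot or one of its reflections. The ring has the same tangent and the same speed $\sqrt F>0$ as the shot. By uniqueness it runs along the shot to a junction, and case 2 applies.

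This proves the claim.

We now slide the barriers outwards. Let $K$ be the closure in phase space of an eternal ring of energy $e$. It consists of eternal rings, and its part with $u\le\mathrm{const}$ is a compact subset of $u>u_\gamma$. Hence

$$
\mu(u_0)=\min_K\,\big[u-U(\theta;u_0)\big]
\tag{3.3}
$$

is attained, is continuous, and is positive for $u_0$ near $u_\gamma$. By the claim it cannot vanish for $u_0<u_c$. If $u_c$ were infinite this would contradict $U\ge u_0$. So $u_c$ is finite and $\mu(u_c)\ge0$.

We conclude that *eternal rings of energy $e$ exist exactly when $\Gamma_e$ exists, and they all lie on or outside $\Gamma_e$.* Since $\Gamma_e$ is itself the trace of an eternal ring, it lies strictly outside every barrier with $u_0<u_c$.

Next take a ring which starts on or outside $\Gamma_e$ and is not absorbed. Let $K$ be the closure of its future half. Its limit points as $\tau\to\infty$ belong to eternal rings. They and the initial point therefore lie strictly outside every barrier with $u_0<u_c$. At all other points of $K$ the claim forbids a contact. So again $\mu(u_c)\ge0$, and the ring never gets inside $\Gamma_e$. Thus *a ring crossing $\Gamma_e$ inwards is absorbed.*

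### Dependence on the energy

Where $\theta'\ne0$, eqs. (2.1) reduce to $U_{\theta\theta}=f(\theta,U,U_\theta)$, with

$$
f=\frac{1+U_\theta^2}{2}\left[\frac{G_u-U_\theta G_\theta}{G}-\frac{\Delta_uS-2\Delta U_\theta\sin\theta\cos\theta}{H}\right].
\tag{3.4}
$$

Call a smooth, even, $\pi$-periodic function $V(\theta)>u_\gamma$ an *upper curve* if $H>0$ on its graph and

$$
V_{\theta\theta}\le f(\theta,V,V_\theta),\qquad\text{strictly for }S>0 .
\tag{3.5}
$$

*If an upper curve exists at energy $e$, then $\Gamma_e$ exists and lies strictly inside it.*

Indeed, $\min_\theta(V-U)$ is positive for $u_0$ near $u_\gamma$. Suppose it vanishes at some finite $u_0\le u_c$, and put $w=V-U\ge0$. At the contact $w=w_\theta=0$. Near it $U_{\theta\theta}\ge f(\theta,U,U_\theta)$ piecewise, by (3.2). Hence

$$
w_{\theta\theta}\le\alpha w+\beta w_\theta
$$

with bounded $\alpha,\beta$, and the inequality is strict off the axis. Multiply by $\exp(-\int\beta)$ and integrate twice from the contact. Gronwall's inequality gives $w\equiv0$ on an interval, which contradicts strictness. So the minimum stays positive, and $U\ge u_0$ forces $u_c<\infty$.

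The energy enters (3.4) only through $H$. Along a closed shot, (2.2) and (3.1) give

$$
\Delta_uS-2\Delta U_\theta\sin\theta\cos\theta\;\ge\;2\Delta\sin\theta\,(\sin\theta-U_\theta\cos\theta)>0
$$

for $0<\theta\le\pi/2$. On that curve, therefore,

$$
f_e>0\qquad\text{for }S>0,
\tag{3.6}
$$

at its own energy and at all higher ones. So $\Gamma_e$ is an upper curve for every higher energy. The energies for which $\Gamma_e$ exists form a half-line, and the surfaces are strictly nested.

By (2.3), any constant $V>u_\gamma$ is an upper curve for large $e$. The half-line is thus not empty, and $\Gamma_e$ tends to the photon sphere as $e\to\infty$.

Let $e_*$ be the end point of the half-line. A closed shot crosses the equator, so $e^2\ge\Delta(u_0)>\Delta(u_\gamma)$, and $e_*>0$. As $e\downarrow e_*$, the values $u_c(e)$ stay bounded by the same inequality. They also stay away from $u_\gamma$, since shots starting near $u_\gamma$ are short. The shot at a limit point can be neither short nor long, so it is closed. Hence $\Gamma_{e_*}$ exists.

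This proves (A), and all of (B) except its last sentence.

### High energies

After rescaling $\lambda$, eqs. (2.1) hold with $F$ replaced by $G(1-\Delta S/e^2)$. At $1/e^2=0$ they describe light rays, with $u''=P_u/2$. The orbit $u=u_\gamma$ is hyperbolic, since $P_{uu}(u_\gamma)>0$. For small $1/e^2$ it has a unique nearby periodic continuation, which is hyperbolic and analytic in $1/e^2$. Because $u_c\to u_\gamma$, this continuation is $\Gamma_e$.

We need an escape criterion, which we write in the original normalization. Since $H\le e^2$ and $S\le e^2/\Delta$, the bracket in (2.5) is at most

$$
2e^2P\,(\Delta_u/\Delta-C_u/C)\le c_0e^2R\qquad\text{for }u\ge u_\gamma ,
$$

with $c_0$ depending only on the metric. While $p_z>0$ and $z>\exp u_\gamma$, this gives $d(p_z^2)/dz\ge-c_0e^2/z^2$. A ring therefore escapes to $z=+\infty$ if at some time

$$
z>\exp u_\gamma,\qquad p_z>0,\qquad p_z^2/e^2>c_0/z .
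\tag{3.7}
$$

At $1/e^2=0$, the unstable manifold of the photon orbit contains the outgoing rays with $u'^2=P-P(u_\gamma)$, in rescaled time. One of them crosses $\theta=0$ at any prescribed large $r$. There $p_z/e$ is close to $1$, so (3.7) holds.

Compact pieces of unstable manifolds depend continuously on parameters. For large $e$, the unstable manifold of $\Gamma_e$ therefore meets an open set of escaping states. By reversibility, its stable manifold meets an open set of states which came from infinity.

Take a small arc in the latter set, transverse to the stable manifold. By the inclination lemma [13], its iterates under the Poincaré map accumulate on the whole unstable manifold. So there are rings which come from infinity, follow $\Gamma_e$ as closely and as long as we wish, and escape. This completes the proof of (B).

## 4. Stable rings above the threshold

### The return map at threshold

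Near $\Gamma_{e_*}$ we use $\theta$ as time and $v=u'$ as momentum. The flow is generated by the analytic Hamiltonian $-\sqrt{F-v^2}$, which is $\pi$-periodic in $\theta$.

Let $\mathcal Q$ be the area-preserving map of $(u,v)$ from $\theta=0$ to $\theta=\pi/2$, with Jacobian matrix $(q_{ik})$. Let $J(u,v)=(u,-v)$. By reflection symmetry the map from $\theta=0$ to $\theta=\pi$ is

$$
T=J\mathcal Q^{-1}J\mathcal Q .
\tag{4.1}
$$

Let $\Psi(u_0,e)$ be the second component of $\mathcal Q(u_0,0)$, and put $u_*=u_c(e_*)$. On the closed shot from $u_*$, $v$ has simple zeros at the two ends and is positive in between. So nearby shots are short, closed or long according as $\Psi$ is negative, zero or positive.

At $(u_*,e_*)$ we have

$$
q_{21}=\Psi_{u_0}=0,\qquad q_{11},\,q_{22},\,q_{12}>0,\qquad\Psi_e>0 .
\tag{4.2}
$$

The first relation holds because otherwise the implicit function theorem would give closed shots with $e<e_*$.

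For the others, let $\xi(\theta)=\partial U/\partial u_0$. The shots with $u_0<u_*$ lie inside $\Gamma_{e_*}$, so $\xi\ge0$. At both ends of the closed shot $\delta v=\theta'\,\delta U_\theta$, so $\xi_\theta(0)=\xi_\theta(\pi/2)=0$. Any zero of $\xi$ on $[0,\pi/2]$ would thus be double. This is impossible for a nonzero solution of a second order linear equation. Hence $\xi>0$, $q_{11}>0$ and $q_{22}=1/q_{11}>0$.

If $\eta$ solves the linearization of (3.4) with a source $j$, the Wronskian $W=\xi\eta_\theta-\eta\xi_\theta$ obeys

$$
W_\theta=f_{U_\theta}W+\xi j .
$$

Varying the initial $v$ gives $j=0$, $\eta(0)=0$ and $W(0)>0$. Then $\eta/\xi$ increases, so $q_{12}>0$. Varying $e$ gives $j=f_e$ and $W(0)=0$. By (3.6) we get $W(\pi/2)>0$, so $\Psi_e>0$. This establishes (4.2).

The closed shots near $(u_*,e_*)$ therefore form an analytic curve $e=E(u_0)\ge e_*$. It is not constant, because the shots with $u_0<u_*$ and $e=e_*$ are short. Hence

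$$
E(u_0)=e_*+\kappa\,(u_0-u_*)^{2l}+\dots,\qquad\kappa>0,
\tag{4.3}
$$

for some integer $l\ge1$. We shall not need to know $l$.

Every energy slightly above $e_*$ can be written as $e=E(u_*+\varepsilon)$ with small $\varepsilon>0$. We now study the fixed point $(u_*+\varepsilon,0)$ of $T$.

### Nonlinear stability

Write $\mathcal Q(u,v)=(\hat u,\hat v)$. Integrating the derivative of $\mathcal Q^{-1}$ from $(\hat u,\hat v)$ to $(\hat u,-\hat v)$ turns (4.1) into

$$
T(u,v)=\big(u+2\tilde q_{12}\hat v,\;-v+2\tilde q_{11}\hat v\big),\qquad\hat v=\Psi(u,e)+\tilde q_{22}v .
\tag{4.4}
$$

The $\tilde q_{ik}$ are averages of the $q_{ik}$. They are analytic and differ from $q_{ik}(u,0)$ by $O(|v|+|\hat v|)$.

Rescale by

$$
u=u_*+\varepsilon X,\qquad v=c\,\varepsilon^{l+1/2}\,Y,\qquad c^2=\frac{\kappa\,q_{11}\Psi_e}{q_{12}\,q_{22}},
$$

where the constants are evaluated at threshold. From (4.3),

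$$
\Psi=\kappa\Psi_e\,\varepsilon^{2l}\big(1-X^{2l}+O(\varepsilon)\big),\qquad q_{21}(u,0)=O(\varepsilon^{2l-1}).
$$

Area preservation then gives

$$
\tilde q_{11}\tilde q_{22}-1=O(\varepsilon^{2l-1}+\varepsilon^{l+1/2})=O(\varepsilon^l).
$$

With $\nu=2c\,q_{12}q_{22}\,\varepsilon^{l-1/2}$, the map (4.4) becomes

$$
X\mapsto X+\nu\big[Y+O(\varepsilon^{1/2})\big],\qquad Y\mapsto Y+\nu\big[1-X^{2l}+O(\varepsilon^{1/2})\big].
\tag{4.5}
$$

The estimates are uniform on bounded complex sets, so they hold for all derivatives as well.

To leading order, (4.5) is a time step $\nu$ for a particle in the potential

$$
\mathcal V(X)=\frac{X^{2l+1}}{2l+1}-X .
$$

Our fixed point is $(1,0)$, at the minimum of $\mathcal V$. Its multipliers are $\Lambda$ and $\bar\Lambda$, with

$$
\Lambda=\exp\big[i\nu\big(\sqrt{2l}+o(1)\big)\big].
$$

For small $\varepsilon$ the point is elliptic and $\Lambda^m\ne1$ for $m=1,\dots,4$.

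We next find its first Birkhoff coefficient, which measures the change of rotation angle with amplitude. The quadratic and cubic Taylor coefficients of (4.5), divided by $\nu$, tend to those of the particle's vector field. The divisors of the normal form are

$$
\Lambda^m\bar\Lambda^{m'}-\Lambda=i\nu\sqrt{2l}\,(m-m'-1)+o(\nu).
$$

So the transformation which removes the quadratic terms tends to the corresponding transformation for the particle. The resonant cubic coefficient, divided by $\nu$, then tends to that of the particle.

The latter is the usual anharmonic frequency shift. Up to a nonzero factor it equals

$$
3\mathcal V_{XX}\mathcal V_{XXXX}-5\mathcal V_{XXX}^2\Big|_{X=1}=-4l^2(2l-1)(4l+1),
\tag{4.6}
$$

which is nonzero for every $l\ge1$. Hence the Birkhoff coefficient is nonzero for all small $\varepsilon>0$.

We can now apply Moser's theorem [14], in the following form. Let an analytic area-preserving map have an elliptic fixed point with $\Lambda^m\ne1$ for $1\le m\le4$ and with nonzero first Birkhoff coefficient. Then every neighbourhood of the point contains an invariant closed curve surrounding it. Such a curve can be chosen to persist, slightly deformed, under all sufficiently small analytic area-preserving changes of the map.

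A ring starting inside one of these curves stays inside at every crossing of the axis, in the future and in the past. It therefore remains near the periodic ring for all time. Persistence of the curves gives the same conclusion when the energy is also perturbed. This proves (C).

## 5. Ring strings in the Schwarzschild spacetime

We set $M=1$, so that $\Delta=r(r-2)$ and $P=r^3/(r-2)$. In the time $\tau$, eqs. (2.1) are those of [2,3]:

$$
\ddot r=(r-3)\dot\theta^2-(r-1)S,\qquad\ddot\theta=-\frac{2\dot r\dot\theta}{r}-\sin\theta\cos\theta,\qquad\dot r^2+\Delta(\dot\theta^2+S)=e^2 .
\tag{5.1}
$$

### Lower bound on the threshold

Here $F=e^2P-r^4S$, and

$$
F_u=4r^3\sqrt\Delta\;\big(e^2g(r)-S\big),\qquad g(r)=\frac{r-3}{2r(r-2)^2}.
$$

On a closed shot $u'$ vanishes at both ends, so

$$
\int_0^{\pi/2}\omega\,(e^2g-S)\,d\theta=0,\qquad\omega=\frac{r^3\sqrt\Delta}{\theta'} .
$$

Along the shot $r$ increases, while $\theta'$ decreases because $F_\theta<0$. Thus $\omega$ and $S$ are both increasing. Chebyshev's integral inequality gives $\int\omega S\,d\theta\ge\frac12\int\omega\,d\theta$, and hence $e^2\max g\ge\frac12$.

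The maximum of $g$ for $r>3$ is at $r=(9+\sqrt{33})/4$. We obtain

$$
e_*^2\ge\frac{59+11\sqrt{33}}{8}>15.27>3.9^2 .
\tag{5.2}
$$

### Upper bound on the threshold

We look for an upper curve of the form $r=\varrho(S)$. Condition (3.5) says that $r-\varrho(S)$ has nonnegative second time derivative along a ring tangent to the curve, with strict positivity off the axis.

Put $D=4S(1-S)$. At a tangency, (5.1) gives

$$
\frac{d^2}{d\tau^2}(r-\varrho)=S\,(A\,\dot\theta^2-B),\qquad\dot\theta^2=\frac{e^2-\Delta S}{\Delta+\varrho_S^2D},
$$

where

$$
SA=\varrho-3-\varrho_{SS}D-2\varrho_S(1-2S)+\frac{2\varrho_S^2D}{\varrho},\qquad B=\varrho-1-2\varrho_S(1-S).
$$

Choose

$$
\varrho=3.4+0.2S+0.04S^2+0.02S^3,\qquad e=4.3 .
\tag{5.3}
$$

All decimals below are exact. Substitution gives

$$
A=0.52+0.08S+0.74S^2+8(1-S)\varrho_S^2/\varrho,\qquad B=2+0.44S+0.08S^2+0.14S^3 .
$$

For $0\le S\le1$ we have $\varrho\le3.66$, and

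$$
8\varrho_S^2\ge0.32+0.256S+0.24S^2\ge3.66\times0.08\,(1+S).
$$

Therefore $A\ge0.6+0.08S+0.66S^2$.

Expanding $\Delta=(\varrho-1)^2-1$ and using the convexity of $\varrho_S^2$, we get

$$
\Delta\le4.76+0.96S+0.232S^2+0.1236S^3,\qquad\varrho_S^2\le0.04+0.0756S .
$$

It follows that

$$
\Delta\le\Delta+\varrho_S^2D\le4.76+1.12S+0.3744S^2-0.1788S^3\le4.76+1.32S .
$$

In particular $H>0$ on the curve. Combining these bounds,

$$
\begin{aligned}
(4.76+1.32S)(A\dot\theta^2-B)&\ge(18.49-4.76S-1.32S^2)(0.6+0.08S+0.66S^2)-(4.76+1.32S)B\\
&=1.574-6.1112S+10.069S^2-4.0192S^3-1.056S^4\\
&\ge1.5-6.2S+10S^2-5.1S^3\\
&=0.2+(1-S)(1.3-4.9S+5.1S^2).
\end{aligned}
$$

The last quadratic has negative discriminant, so the whole expression is at least $0.2$. Thus (5.3) is an upper curve at $e=4.3$, and also at slightly smaller energies.

Together with (5.2), this proves (1.2). Since the surfaces are nested, it also places $\Gamma_e$ in $3<r<3.66$ for all $e\ge4.3$.

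### The effective horizon and the bound rings

By Section 3, at high energy $\Gamma_e$ has the form $r=3+h(\theta)/e^2+O(e^{-4})$, with $\dot\theta^2=e^2/3+O(1)$. The first of eqs. (5.1) gives

$$
h_{\theta\theta}-h=-6S .
$$

Its only periodic solution is $h=\frac65(2+S)$. This is (1.3), and it completes the proof of (D).

A closed shot reaches its largest radius on the equator, where $\Delta\le e^2$. For energies between $e_*$ and $4.3M$, the stable rings of Section 4 therefore move in $3M<r<5.5M$. They stay inside the innermost stable circular orbit of a point particle.

Finally, our $e$ is the parameter $E$ of [3], whose slice of initial data is $d(r\cos\theta)/d\tau=0$. A stable periodic ring satisfies this condition when it crosses the axis. For all energies slightly above $e_*$, and hence below $4.3M$, that slice contains an open set of rings which are never captured and never escape.
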